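\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=14.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\boldsymbol{R}}

\begin{document}
\title{Castling transformations of flat Grassmannian structures:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato used castling transformations to construct projectively flat principal bundles over a manifold with a flat Grassmannian structure, and stated a classification of their structure groups. We show that this classification is false as stated, and that it becomes true when its inequalities are replaced by a congruence. We give a short self-contained proof of the corrected theorem. It yields the original statement in every case in which that statement is true, in particular for all flat projective structures.
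\end{abstract}

\section{Introduction}
Fix integers $1\le\alpha\le\beta$ with $l:=\alpha+\beta\ge3$, and write $PL(n)=GL(n,\R)/\R^*I$. A manifold $M$ has a flat Grassmannian structure of type $(\beta,\alpha)$ if it is locally modelled on the Grassmannian $Gr_{\alpha,l}$ of $\alpha$-planes in $\R^l$, with coordinate changes in $PL(l)$. For $\alpha=1$ this is a flat projective structure.

Kato \cite{kato} carried the castling transformations of Sato and Kimura \cite{sk} over to such structures. His main theorem \cite[Theorem 1.1]{kato} makes two assertions. The first is that successive castling transformations produce projectively flat principal bundles over $M$, with groups $\prod_{i=1}^jPL(k_i)$. The second is that the tuples $k=(k_1,\ldots,k_j)$ which occur are exactly the solutions of
\[
\alpha\beta+\sum_{i=1}^j(k_i^2-1)=l\,k_1\cdots k_j-1 \tag{$*$}
\]
with all $k_i\ge\alpha$ (see also \cite[Theorems 6.5 and 6.7]{kato}). Our tuples are nonempty and consist of positive integers. Since $PL(1)$ is trivial, we identify tuples that differ by a permutation or by entries equal to $1$. We call a solution \emph{admissible} if it can be written with all $k_i\ge\alpha$.

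\emph{The second assertion is false in general.} On tuples, castling starts from $(\alpha)$ and replaces an entry $k_i$, possibly a newly inserted $1$, by $l\prod_{r\ne i}k_r-k_i$ \cite[Definition 6.1]{kato}. Take $(\alpha,\beta)=(5,13)$. As $l=18$ is even, only odd entries ever appear. Yet $(34,610)$ is an admissible solution:
\[
65+(34^2-1)+(610^2-1)=373319=18\cdot34\cdot610-1 .
\]
So the theorem cannot be proved as stated. We prove the following version, which has the same hypotheses and the same first assertion.

\begin{thm}\label{main}
Let $M$ have a flat Grassmannian structure of type $(\beta,\alpha)$.
\begin{enumerate}
\item[\rm(1)] Every finite sequence of castling transformations yields a principal bundle $N$ over $M$ with a group $\prod_{i=1}^jPL(k_i)$, and a flat projective structure on $N$ invariant under this group.
\item[\rm(2)] The map $k\mapsto\prod_{i=1}^jPL(k_i)$ is a bijection from the solutions of $(*)$ with
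\[
k_1\cdots k_j\equiv\pm\alpha\pmod l
\]
onto the isomorphism classes of the groups so obtained. All these solutions are admissible.
\end{enumerate}
\end{thm}

The same argument decides when the original statement holds.

\begin{thm}\label{original}
For each pair $(\alpha,\beta)$ the following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] The tuples obtained by castling are exactly the admissible solutions of $(*)$.
\item[\rm(b)] No solution of $(*)$ has $k_1\cdots k_j<\alpha$.
\item[\rm(c)] No solution of $(*)$ has all $k_i<\alpha$.
\end{enumerate}
They hold if $\alpha\le4$, and also if $\beta\ge\alpha(\alpha-1)$. They fail for $(\alpha,\beta)=(2n+1,\,3n^2+2n-3)$ with any $n\ge2$.
\end{thm}

Condition (b) is a finite check. Condition (c) is the conjecture in \cite[\S6]{kato}, which is therefore equivalent to the classification stated there and fails with it. The projective case $\alpha=1$ is unaffected, as are the pairs $(1,3)$, $(2,4)$, $(4,6)$ that give the equations of Kato's earlier paper \cite{kato-lie}.

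We use several known ideas. The invariance of isotropy groups under castling is due to Sato and Kimura \cite[\S2]{sk}. Descent by passing to the other root of a quadratic goes back to Markoff and Hurwitz \cite{hurwitz}, and tuples of minimal product in a castling class are used in \cite{sk,venturelli,dmw}. Burde and Globke \cite[Lemma 3.1]{bg} follow greatest common divisors through castling, which is close to our use of residues. The manifolds $N$ and their atlases are Kato's. No result of these papers is needed in our proofs.

The main simplification is in the descent. Kato's proof \cite[Proposition 6.4]{kato} maximizes a polynomial over a box, and then runs separate chains of estimates for $j=2$ and $j\ge3$, and for $\alpha=1$ and $\alpha\ge2$. We replace this by the factorization \eqref{factor}, which gives a stronger statement in a few lines and without cases. Reduction modulo $l$ then identifies the end of the descent. It also gives the bound $k_i\ge\alpha$, replacing the growth arguments of \cite[Lemma 6.2 and Proposition 6.3]{kato}. On the geometric side we read $(*)$ as an equality of dimensions and write down the charts of $N$ directly, so that induced Cartan connections and their curvature are not needed.

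In \S2 and \S3 we set up castling transformations and compute the isotropy groups. In \S4 we prove Theorem \ref{main}(2) and Theorem \ref{original}. In \S5 we prove Theorem \ref{main}(1).

\section{Preliminaries}
{\bf 2.1 \ Flat Grassmannian structures}

\medskip\noindent
Put $G=PL(l)$, fix $o\in Gr_{\alpha,l}$, and let $B$ be its isotropy group, so that $Gr_{\alpha,l}=G/B$ has dimension $\alpha\beta$. Let $\{(U_a,\varphi_a)\}$ be the atlas of $M$. On $U_a\cap U_b$ we have $\varphi_b=g_{ba}\varphi_a$ for a locally constant $G$-valued function $g_{ba}$.

An element of $G$ that fixes a nonempty open subset of $Gr_{\alpha,l}$ pointwise fixes every $\alpha$-plane, by analyticity. It then fixes every line, so it is trivial. Hence the $g_{ba}$ are unique and form a cocycle. We use them to glue the pullbacks by $\varphi_a$ of the bundle $G\to G/B$. This gives a principal $B$-bundle $Q\to M$ with $B$-equivariant open embeddings
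\begin{equation}\label{lift}
\tilde\varphi_a:Q|_{U_a}\to G,\qquad \tilde\varphi_b=g_{ba}\tilde\varphi_a .
\end{equation}

\medskip\noindent
{\bf 2.2 \ Castling of tuples}

\medskip\noindent
Let $k$ be a solution of $(*)$ and put $p=k_1\cdots k_j$. Choose an entry $m=k_i$ and put
\[
q=\prod_{r\ne i}k_r,\qquad s=\sum_{r\ne i}(k_r^2-1).
\]
Then $(*)$ says that $m$ is a root of $x^2-lqx+\alpha\beta+s$. The other root $m'$ satisfies
\begin{equation}\label{vieta}
m+m'=lq,\qquad mm'=\alpha\beta+s,
\end{equation}
so it is a positive integer. Replacing $m$ by $m'$ gives another solution, the \emph{castling transform} of $k$ at position $i$. This operation is an involution. Two solutions are \emph{equivalent} if a finite sequence of castling transforms joins them, where entries $1$ may be inserted or deleted at any stage. For example, $(\alpha)$ and $(\beta)$ are equivalent solutions.

\section{Castling transformations}
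For a real vector space $E$ we identify $PL(E^*)$ with $PL(E)$ by the contragredient. A point $w$ of the projective space $P(U\otimes E)$ is a nonzero linear map $E^*\to U$ up to a scalar. If this map is injective with image $W$, we call $w$ a \emph{frame} of $W$.

A \emph{model} of type $k$ is a tensor product $V=V_0\otimes V_1\otimes\cdots\otimes V_j$ with a point $w\in P(V)$, where $V_0$ is $\R^l$ or its dual and $\dim V_i=k_i$ for $i\ge1$. Put $K=\prod_{i=1}^jPL(V_i)$. The group $G\times K$ acts on $P(V)$, and we write $H$ for the isotropy group of $w$. We freely permute $V_1,\ldots,V_j$ and insert or delete one-dimensional factors. The \emph{initial model} is $\R^l\otimes\R^\alpha$ with a frame of $o$.

\begin{df}\label{castle}
Let $i\ge1$ and write $V=U\otimes V_i$, where $U$ is the product of the other factors. Suppose that $w$ is a frame of a proper subspace $W\subset U$, and let $W^\perp\subset U^*$ be the annihilator of $W$. A castling transform of $(V,w)$ at position $i$ is a model $(U^*\otimes V_i',w')$ in which $w'$ is a frame of $W^\perp$.
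\end{df}

Since $\dim V_i'=lq-k_i$, the type changes as in \S2.2.

\begin{lem}\label{isotropy}
Let $(V,w)$ be obtained from the initial model by successive castling transformations. Then $H=\{(h,f(h))\mid h\in B\}$ for a smooth homomorphism $f:B\to K$, and $(V,w)$ has a castling transform at every position.
\end{lem}
\begin{proof}
Let a group $A$ act through a homomorphism $A\to PL(U)$, and let $v\in P(U\otimes E)$ be a frame of $W$. As $PL(E)$ acts simply transitively on the frames of $W$, the projection of isotropy groups
\[
(A\times PL(E))_v\longrightarrow A_W
\]
is bijective. With $A=G$, this shows that the group $H$ of the initial model projects bijectively onto $B$. In Definition \ref{castle} take $A=G\times\prod_{r\ge1,\,r\ne i}PL(V_r)$. The isotropy groups of $w$ and $w'$ both project bijectively onto $A_W=A_{W^\perp}$. So, by induction, $H$ always projects bijectively onto $B$. A bijective homomorphism of Lie groups is an isomorphism, and this gives $f$.

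If $w:V_i^*\to U$ were not injective, $w$ would lie in $P(U\otimes E)$ for a subspace $0\ne E\subsetneq V_i$. The map equal to $1$ on $E$ and to $2$ on a complement would then give a nontrivial element of the kernel of $H\to B$. Hence $w$ is a frame of its image $W$. The type of $(V,w)$ solves $(*)$, so $\dim U-\dim W=lq-k_i>0$ by \eqref{vieta}.
\end{proof}

The manifold obtained from $M$ by this sequence of castling transformations is
\begin{equation}\label{N}
N=(Q\times K)/H,
\end{equation}
where $H\subset B\times K$ acts on the right. This is the base space constructed in \cite[\S\S3--4]{kato}; there each space is identified with its dual, and the automorphism $g\mapsto{}^tg^{-1}$ records the passage to duals. We check in \S5 that $N$ is a principal $K$-bundle.

\section{A classification of the structure groups}
In terms of $p=k_1\cdots k_j$, equation $(*)$ is the same as
\begin{equation}\label{factor}
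(p-\alpha)(p-\beta)=p^2-1-\sum_{i=1}^j(k_i^2-1).
\end{equation}
If at most one entry exceeds $1$, the right side vanishes. So every solution other than $(\alpha)$ and $(\beta)$ has at least two entries greater than $1$.

\begin{lem}\label{descent}
Let $k$ be a solution other than $(\alpha)$ and $(\beta)$, with $p\ge\alpha$. Then castling at a largest entry decreases $p$.
\end{lem}
\begin{proof}
Delete the entries $1$, let $m$ be a largest entry, and use the notation of \S2.2. Then $m,q\ge2$, and
\[
s\le q^2-1,\qquad s<m\sum_{r\ne i}k_r\le mq=p .
\]
The first bound follows from $(x-1)+(y-1)\le xy-1$ for $x,y\ge1$, and the second uses $x+y\le xy$ for $x,y\ge2$. By \eqref{factor},
\[
(p-\alpha)(p-\beta)=m^2q^2-m^2-s\ge(m^2-1)(q^2-1)\ge9 .
\]
As $p\ge\alpha$, both factors on the left are positive, so their sum $2p-l$ is at least $6$. Since $l\ge3$,
\[
(l-2)p\ge\tfrac12(l-2)(l+6)\ge\tfrac12l^2\ge2\alpha\beta .
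\]
Now \eqref{vieta} gives $2mm'=2\alpha\beta+2s<lp=m(m+m')$, that is, $m'<m$.
\end{proof}

\begin{prop}\label{classes}
A solution is equivalent to $(\alpha)$ if and only if $p\equiv\pm\alpha\pmod l$, and it is then admissible. Every other solution is equivalent to one with $p<\alpha$.
\end{prop}
\begin{proof}
By Lemma \ref{descent}, a solution with the least $p$ in its equivalence class is $(\alpha)$ or $(\beta)$, or has $p<\alpha$. Since $m'\equiv-m\pmod l$, the residue of $p$ is constant up to sign on each class. The least positive residues of $\pm\alpha$ are $\alpha$ and $\beta$, so $p<\alpha$ excludes $p\equiv\pm\alpha$. This proves everything except admissibility.

The congruence $m'\equiv-m$ also shows that each entry of a solution equivalent to $(\alpha)$ is congruent to $\pm1$ or $\pm\alpha$. Such an entry is $1$ or at least $\min(\alpha,\beta,l-1)=\alpha$. So it suffices to delete the entries $1$, unless $k=(1)$, in which case $\alpha=1$ by \eqref{factor}.
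\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{isotropy}, the types of the models obtained from the initial one are exactly the solutions equivalent to $(\alpha)$. Proposition \ref{classes} describes these. The group $K$ determines $k$, because the simple ideals of its Lie algebra are the $\mathfrak{sl}(k_i,\R)$ with $k_i\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{original}]
Clearly (c) implies (b), and (b) implies (a) by Proposition \ref{classes}. Suppose that (c) fails, and let $k$ be a solution with all $k_i<\alpha$. It is not admissible, so it is not equivalent to $(\alpha)$. Castle it at the positions $1,\ldots,j$ in turn. Each $k_i$ is replaced by a number at least $l-k_i>\beta$. The result is an admissible solution not equivalent to $(\alpha)$, so (a) fails.

A solution with $p<\alpha$ has two entries greater than $1$, so $\alpha>p\ge4$. By \eqref{factor} it also satisfies
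\[
\beta-p\le(\alpha-p)(\beta-p)<p^2,
\]
so $\beta<p(p+1)\le\alpha(\alpha-1)$. Hence (b) holds in the two stated ranges. Finally, for $k=(2,n)$ equation \eqref{factor} reads $(\alpha-2n)(\beta-2n)=3n^2-3$. Thus $(2,n)$ violates (b) when $(\alpha,\beta)=(2n+1,\,3n^2+2n-3)$.
\end{proof}

\begin{rem}
By \eqref{factor}, the pairs for which (a) fails are exactly the pairs $(p+d,\,p+e)$, where $p$ is the product of an arbitrary tuple $k$ and $d\le e$ are positive integers with $de=p^2-1-\sum(k_i^2-1)$.
\end{rem}

\begin{rem}
Kato's descent step \cite[Proposition 6.4]{kato} is correct. It assumes that the largest entry is at least $\alpha$, and so it follows from Lemma \ref{descent} and \eqref{vieta}. The gap lies in iterating it, since this assumption can be lost on the way down. For $(\alpha,\beta)=(5,13)$ the descent runs $(34,610)\to(2,34)\to(2,2)$ and stops there.
\end{rem}

\section{Description of the flat projective structures}
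\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $(V,w)$ be obtained from the initial model, and write $[u,c]$ for the class of $(u,c)\in Q\times K$ in \eqref{N}. By Lemma \ref{isotropy} the identifications are $[uh,cf(h)]=[u,c]$ for $h\in B$. So $N$ is the principal $K$-bundle obtained from $Q$ by extending the structure group along $f$. Explicitly, $K$ acts by $[u,c]\cdot d=[u,d^{-1}c]$, and a local section $\sigma$ of $Q$ gives the trivialization $(x,c)\mapsto[\sigma(x),c^{-1}]$.

Like every orbit map, $(G\times K)/H\to P(V)$ is an injective immersion. Since $H\cong B$, equation $(*)$ gives
\[
\dim\,(G\times K)/H=\alpha\beta+\sum_{i=1}^j(k_i^2-1)=l\,k_1\cdots k_j-1=\dim P(V).
\]
The orbit map is therefore an open embedding. By \eqref{lift}, $\tilde\varphi_a\times\mathrm{id}_K$ identifies $N|_{U_a}$ with an open subset of $(G\times K)/H$. Hence
\[
\psi_a:N|_{U_a}\to P(V),\qquad \psi_a[u,c]=(\tilde\varphi_a(u),c)\,w
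\]
is a diffeomorphism onto an open set. These charts cover $N$ and satisfy
\[
\psi_b=(g_{ba},1)\,\psi_a,\qquad \psi_a(y\cdot d)=(1,d^{-1})\,\psi_a(y)\quad(d\in K).
\]
As $g_{ba}$ is locally constant and $G\times K$ acts by projective transformations, they define a $K$-invariant flat projective structure on $N$.
\end{proof}

\begin{rem}
This is the structure that Kato constructs. His Cartan connection on $Q\times K$ is locally the pullback of the Maurer--Cartan form of $G\times K$ by $\tilde\varphi_a\times\mathrm{id}_K$, and $\{\psi_a\}$ is the atlas he derives from it in \cite[Theorem 7.1]{kato}. The list of groups $K$ depends only on the models. The correction in Theorem \ref{main}(2) therefore applies equally to \cite[Theorem 6.7]{kato}, where the initial Cartan connection need not be flat.
\end{rem}

\end{document}
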